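\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hm}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}

\title[Weak Bernoulli laws from one equation on the disk]{Serrin's problem and weak Bernoulli laws from one equation on the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C35, 35N25, 35R35}
\keywords{Serrin's problem, distributional Bernoulli law, Smirnov domain, Bloch function}

\begin{document}

\begin{abstract}
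We consider bounded domains $\Omega\subset\R^n$ carrying a function $u\ge0$ which vanishes outside $\Omega$ and solves
$$
\Delta u=c\,\Hm^{n-1}\!\lfloor_{\partial^*\Omega}-f(u)\mathbf 1_\Omega\,dx .
$$
Y.~R.-Y.~Zhang showed that, whenever $n\ge2$, $f\in C^2$ and $f(0)>0$, there are such domains of finite perimeter which are not balls and whose surface measure has no uniform upper density bound.

We give a short proof of this theorem, for $f\in C^1$. The examples in all dimensions come from applying the implicit function theorem to one equation on the unit disk. For $n\ge3$ the solution itself determines the axis of rotation, so that no balancing condition is left to solve. We also give a short proof of the complementary result that, for constant $f$, disks are the only Smirnov domains satisfying the associated quadrature identity.
\end{abstract}

\maketitle

\section{Introduction}

By Serrin's theorem \cite{S1971}, balls are the only bounded $C^2$ domains $\Omega\subset\R^n$ in which the solution of
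$$
-\Delta u=1\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega
$$
has constant normal derivative; a second proof is due to Weinberger \cite{W1971}. The boundary conditions are those of the one-phase Bernoulli problem of Alt and Caffarelli \cite{AC1981}, and they can be formulated on any set of finite perimeter. Extend $u$ by zero, allow a source $f(u)$, and write $\partial^*\Omega$ for the reduced boundary. The problem becomes the \emph{distributional Bernoulli law}
\begin{equation}\label{eq:law}
\Delta u=c\,\Hm^{n-1}\!\lfloor_{\partial^*\Omega}-f(u)\mathbf 1_\Omega\,dx
\qquad\text{in }\mathcal D'(\R^n),
\end{equation}
with a constant $c>0$.

For $f\equiv1$, Figalli and Zhang \cite{FZ2025} extended Serrin's theorem to \eqref{eq:law} under a uniform bound $\Hm^{n-1}(B_r(x)\cap\partial^*\Omega)\le Cr^{n-1}$; see \cite{DR2026} for another approach in Lipschitz domains, and \cite[Section 5]{DHN2026} for related planar results. Zhang \cite{Z2026} then proved that this bound cannot be dropped. In every dimension he found solutions with
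\begin{equation}\label{eq:perimeter}
0<\Hm^{n-1}(\partial^*\Omega)<\infty,\qquad \Hm^{n-1}(\partial\Omega\setminus\partial^*\Omega)=0,
\end{equation}
and
\begin{equation}\label{eq:density}
\operatorname*{ess\,sup}_{x\in\partial^*\Omega}\ \sup_{0<r<1}\frac{\Hm^{n-1}(B_r(x)\cap\partial^*\Omega)}{r^{n-1}}=\infty .
\end{equation}
Our aim is to give short, self-contained proofs of the three theorems of \cite{Z2026}.

\subsection{Quadrature identities and Smirnov domains}

Let $\Omega\subset\C$ be a bounded Jordan domain with rectifiable boundary. If \eqref{eq:law} holds with $f\equiv1$, then testing with harmonic polynomials and using Walsh's approximation theorem gives
\begin{equation}\label{eq:quadrature}
\int_\Omega h\,dA=c\int_{\partial\Omega}h\,d\Hm^1
\qquad\text{for all }h\in C(\overline\Omega)\text{ harmonic in }\Omega .
\end{equation}
Khavinson \cite{K1987} studied this identity in connection with the approximation of $\bar z$ by analytic functions.

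A conformal map $\phi$ of the unit disk $\D$ onto $\Omega$ has $\phi'$ in the Hardy space $H^1$. One calls $\Omega$ a \emph{Smirnov domain} if $\log|\phi'|$ is the Poisson integral of its boundary values. The first domains without this property were found by Keldysh and Lavrentiev \cite{KL1937}. Duren, Shapiro and Shields \cite{DSS1966} obtained them by taking for $\phi'$ a singular inner function whose logarithm has small Bloch norm.

\subsection{Main results}

The following statements contain Theorems 1.1, 1.2 and 1.4 of \cite{Z2026}. In the last two we only require $f\in C^1$, in place of $f\in C^2$.

\begin{thm}\label{thm:rigid}
Let $\Omega\subset\C$ be a bounded Jordan domain with rectifiable boundary. If $\Omega$ is a Smirnov domain and satisfies \eqref{eq:quadrature} for some $c>0$, then it is a disk.
\end{thm}

\begin{thm}\label{thm:plane}
Let $\rho>0$ and $f\in C^1((-\rho,\rho))$ with $f(0)>0$. There is a family $\{\Omega_a\}_{0<a<a_0}$ of pairwise non-similar bounded Jordan domains in $\C$, with rectifiable boundaries, having the following properties.
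\begin{enumerate}[\rm(i)]
\item On $\Omega_a$ the law \eqref{eq:law} holds for some $c>0$ and some nonnegative $u\in W^{1,2}(\C)$ vanishing outside $\Omega_a$.
\item $\Omega_a$ is not a Smirnov domain, hence not a disk, and it satisfies \eqref{eq:perimeter} and \eqref{eq:density}.
\item $\Omega_a$ is invariant under rotation by $\pi/2$. It is the image of $\D$ under a $K_a$-quasiconformal map of $\C$, where $K_a\to1$ as $a\to0$.
\end{enumerate}
\end{thm}

By \eqref{eq:perimeter}, one may write $\partial\Omega_a$ for $\partial^*\Omega_a$ in \eqref{eq:law}. Since $K$-quasiconformal maps are locally $1/K$-H\"older continuous, the boundary is a $C^{0,\alpha}$ quasicircle for any prescribed $\alpha<1$ once $a$ is small.

\begin{thm}\label{thm:higher}
Let $n\ge3$, and let $f$ be as in Theorem~\ref{thm:plane}. Then \eqref{eq:law} holds for some bounded domain $\Omega\subset\R^n$ of finite perimeter, some $c>0$, and some nonnegative $u\in W^{1,2}(\R^n)$ vanishing outside $\Omega$. The domain is axially symmetric, is not a ball, and satisfies \eqref{eq:perimeter} and \eqref{eq:density}. The pair $(\overline\Omega,\partial\Omega)$ is homeomorphic to $(\overline\D\times\Sp^{n-2},\partial\D\times\Sp^{n-2})$.
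\end{thm}

The geometry of the examples is taken from \cite{Z2026}. As there, we put a Duren--Shapiro--Shields factor into $\phi'$ and correct it by an outer factor, shrink the domain to handle $f$, use four-fold symmetry in the plane, and rotate a planar domain about a distant axis when $n\ge3$. The argument is shortened by three changes.

First, the singular factor has the form $e^{-aG}$, with $G$ a Bloch function. As a curve in $L^\infty(\D)$, the map $a\mapsto e^{-aG}$ is discontinuous at $a=0$, and the estimates of \cite[Section 5]{Z2026} accordingly involve fractional and negative powers of $a$. As a curve in $L^8(\D)$ it is analytic. Working in $L^8$ lets us apply the implicit function theorem at the disk itself.

Second, the linearized problem has a cokernel, caused by translations. In \cite{Z2026} the axis is fixed first, and the resulting obstruction is cancelled by tuning a second singular parameter in a Lyapunov--Schmidt reduction. We fix the singular factor and let the axis depend on the unknown. The rotation contributes a drift term whose linearization spans the cokernel, so the full linearized operator is invertible. If $G$ is symmetric, the drift vanishes and we obtain a planar solution. If $G'(0)\ne0$, it does not vanish and we obtain a solid torus.

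Third, our only unknown is the solution $v$ pulled back to $\D$. The conformal map is defined from $\partial_\nu v$ in such a way that the Bernoulli condition holds automatically, and \eqref{eq:law} then follows by one integration by parts. Treating a free boundary problem as a fixed point problem for the boundary values of $|\phi'|$ is an idea that goes back to Beurling \cite{B1953}.

Our proof of Theorem~\ref{thm:rigid} starts from the same boundary relation as \cite{K1987,Z2026}. What follows it is a holomorphic version of Weinberger's argument, in which the solution $u$ never has to be constructed.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} lists the classical facts we use and constructs $G$. Section~\ref{sec:rigid} proves Theorem~\ref{thm:rigid} and is independent of the later sections. In Section~\ref{sec:plane} we solve the equation on the disk and deduce Theorem~\ref{thm:plane}. Theorem~\ref{thm:higher} follows by rotation in Section~\ref{sec:higher}.

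\section{Preliminaries}\label{sec:prelim}

We identify $\C$ with $\R^2$ and write $b\cdot z=\re(\bar bz)$. Points of $\T=\partial\D$ are written $\zeta=e^{it}$, and $\partial_\nu$ is the outward normal derivative on $\T$. A function on $\D$ and its radial limits are denoted by the same letter. For real $g$ on $\T$, the Schwarz and Poisson integrals are
$$
\mathcal S[g](z)=\frac1{2\pi}\int_\T\frac{\zeta+z}{\zeta-z}\,g(\zeta)\,dt,
\qquad P[g]=\re\mathcal S[g].
$$

\subsection{Classical tools}

Besides the basic theory of Hardy spaces \cite[Chapters 2 and 3]{D1970}, we use the following facts.

\begin{enumerate}[(F1)]
\item Let $X:=W^{2,4}(\D)\cap W^{1,4}_0(\D)$, a space of real functions. Then $\Delta:X\to L^4(\D)$ is an isomorphism \cite[Theorem 9.15]{GT2001}, and $X$ embeds in $C^{1,1/2}(\overline\D)$.

\item $\mathcal S:C^{1/2}(\T)\to H^\infty$ is bounded. To see this at $z=re^{i\theta}$, subtract $g(e^{i\theta})$ from $g$ and use $|\zeta-e^{i\theta}|\le2|\zeta-z|$.

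\item (Becker \cite{B1972}.) If $\phi$ is holomorphic in $\D$, $\phi'\ne0$, and $(1-|z|^2)|\phi''/\phi'|\le k<1$, then $\phi$ is injective and extends to a $\frac{1+k}{1-k}$-quasiconformal homeomorphism of $\C$.

\item Let $\Omega\subset\R^n$ be bounded and open, with $0<\Hm^{n-1}(\partial\Omega)<\infty$. Suppose that for some unit vector field $N$ on $\partial\Omega$,
\begin{equation}\label{eq:gauss}
\int_\Omega\dv Y\,dx=\int_{\partial\Omega}Y\cdot N\,d\Hm^{n-1}
\qquad\text{for all }Y\in C^1(\R^n;\R^n).
\end{equation}
Then $\Omega$ has finite perimeter and \eqref{eq:perimeter} holds. Indeed, \eqref{eq:gauss} gives $|D\mathbf 1_\Omega|=\Hm^{n-1}\!\lfloor_{\partial\Omega}$, while $|D\mathbf 1_\Omega|=\Hm^{n-1}\!\lfloor_{\partial^*\Omega}$ by De Giorgi's theorem \cite[Theorem 3.59]{AFP2000}.
\end{enumerate}

\subsection{The singular factor}

We need holomorphic functions $G$ on $\D$ such that
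\begin{equation}\label{eq:G}
\re G>0\ \text{ in }\D,\qquad \re G=0\ \text{ a.e. on }\T,\qquad
\sup_{z\in\D}\,(1-|z|^2)|G'(z)|<\infty .
\end{equation}
For such a function $\re G$ is unbounded, since otherwise it would be the Poisson integral of its boundary values. The existence of $G$ is classical \cite{DSS1966}. We include a proof by covering maps, a device found in \cite{T1979,AAN1999}.

\begin{lem}\label{lem:G}
There is a function satisfying \eqref{eq:G} with $G'(0)\ne0$, and there is one with $G(iz)=G(z)$.
\end{lem}

\begin{proof}
Let $G$ be a universal covering map of $\D$ onto $V:=\{\re w>0\}\setminus(\mathbb Z+i\mathbb Z)$. Then $G'$ never vanishes. By Bloch's theorem, $V$ contains a disk of radius $\ell(1-|z|^2)|G'(z)|$ for every $z\in\D$, where $\ell>0$ is an absolute constant. Since $V$ contains no disk of radius $1$, the last condition in \eqref{eq:G} holds.

Apply the theorems of Fatou and Riesz to the bounded nonconstant function $1/(1+G)$. They show that, at almost every point of $\T$, the function $G$ has a finite radial limit which is not a lattice point. This limit cannot lie in $V$. If it did, the end of the radius would stay in a single sheet over a small disk compactly contained in $V$, and such a sheet is relatively compact in $\D$. So the limit is purely imaginary, and \eqref{eq:G} holds.

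For the second function take $G(z^4)$, noting that $4|z|^3(1-|z|^2)\le1-|z|^8$.
\end{proof}

\section{Rigidity of Smirnov domains}\label{sec:rigid}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\phi:\D\to\Omega$ be conformal. It extends to a homeomorphism of the closures, and $\phi'\in H^1\cap L^2(\D)$. Pulling back \eqref{eq:quadrature} gives
\begin{equation}\label{eq:Q}
\int_\D h\,|\phi'|^2\,dA=c\int_\T h\,|\phi'|\,dt
\end{equation}
for harmonic $h\in C(\overline\D)$. Applying this to $h(rz)$ and letting $r\to1$, we obtain \eqref{eq:Q} for every bounded harmonic $h$, real or complex.

If $K_1,K_2$ are holomorphic in $\D$ and $|K_j'|\le C|\phi'|$, then $K_j'\in H^1\cap L^2(\D)$ and $K_j\in C(\overline\D)$. Green's formula on $\{|z|<r\}$ therefore gives, as $r\to1$,
\begin{equation}\label{eq:green}
\int_\D\overline{K_1'}\,K_2'\,dA=\frac12\int_\T\overline{K_1}\,\zeta K_2'\,dt .
\end{equation}

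\medskip
\noindent{\bf Step 1: A boundary relation.}
Compare \eqref{eq:Q} for $h=z^k$ with \eqref{eq:green} for $K_1=\phi$ and $K_2'=z^k\phi'$. This gives
$$
\int_\T\zeta^k\bigl(\zeta\phi'\bar\phi-2c|\phi'|\bigr)\,dt=0\qquad(k\ge0).
$$
Hence the bracket equals $\zeta E$ for some $E\in H^1$, and $|E|\le C|\phi'|$ on $\T$. By the Smirnov condition,
$$
\log|E|\le\log C+P[\log|\phi'|]=\log C+\log|\phi'|\qquad\text{in }\D .
$$
Thus $F:=E/\phi'$ belongs to $H^\infty$, and
\begin{equation}\label{eq:boundary}
\zeta\phi'(\bar\phi-F)=2c|\phi'|,
\quad\text{or equivalently}\quad
(\bar\phi-F)|\phi'|=2c\,\overline{\zeta\phi'},
\qquad\text{a.e. on }\T .
\end{equation}

\medskip
\noindent{\bf Step 2: The identity \eqref{eq:Q} holds for $|F|^2$.}
Let $K$ be a primitive of $F\phi'$. By \eqref{eq:green} and the first form of \eqref{eq:boundary},
$$
\int_\D|F|^2|\phi'|^2\,dA=\frac12\int_\T\overline K\,\zeta F\phi'\,dt
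=\frac12\int_\T\overline{K\phi}\,\zeta\phi'\,dt-c\int_\T\overline K\,|\phi'|\,dt .
$$
The first term on the right equals $\int_\D\overline{(F\phi+K)}\,|\phi'|^2\,dA$, by \eqref{eq:green} with $K_1=K\phi$ and $K_2=\phi$. Now use \eqref{eq:Q}, and then the second form of \eqref{eq:boundary}:
$$
\int_\D|F|^2|\phi'|^2\,dA=c\int_\T\overline{F\phi}\,|\phi'|\,dt
=c\int_\T|F|^2|\phi'|\,dt+2c^2\int_\T\overline{\zeta F\phi'}\,dt .
$$
The last integral is zero because $F\phi'\in H^1$.

\medskip
\noindent{\bf Step 3: Conclusion.}
Let $h:=P[|F|^2]$, so that $h\ge|F|^2$ in $\D$. By \eqref{eq:Q} and Step~2,
$$
\int_\D(h-|F|^2)|\phi'|^2\,dA=0 .
$$
Hence $|F|^2=h$ is harmonic. Since $\Delta|F|^2=4|F'|^2$, the function $F$ is constant. Now \eqref{eq:boundary} gives $|\phi-\overline F|=2c$ on $\T$, so $\partial\Omega$ is a circle.
\end{proof}

\section{Non-Smirnov solutions in the plane}\label{sec:plane}

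From now on we assume $f(0)=2$. This is no restriction: with $\kappa=f(0)/2$, a solution of \eqref{eq:law} for the source $s\mapsto f(\kappa s)/\kappa$ becomes a solution for $f$ when multiplied by $\kappa$. We fix a number $p>0$ and a function $G$ satisfying \eqref{eq:G}. Later, $p$ will be $n-2$ if $n\ge3$, and its value will be irrelevant if $n=2$.

\subsection{The equation on the disk}

Let $v_0:=(1-|z|^2)/2$, so that $-\Delta v_0=2$ and $-\partial_\nu v_0=1$. For $(v,a)$ near $(v_0,0)$ in $X\times\R$, define a holomorphic function $\phi=\phi_{v,a}$ and a vector $b=b(v)\in\C$ by
\begin{equation}\label{eq:phi}
\phi'=\exp\bigl(\mathcal S[\log(-\partial_\nu v)]-aG\bigr),\qquad\phi(0)=0,
\qquad b=\int_\T\zeta\,\partial_\nu v\,dt .
\end{equation}
Since $\re G=0$ a.e. on $\T$, we always have
\begin{equation}\label{eq:bernoulli}
-\partial_\nu v=|\phi'|\qquad\text{a.e. on }\T,
\end{equation}
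which is the Bernoulli condition in conformal coordinates. It remains to solve the interior equation
\begin{equation}\label{eq:Phi}
\Phi(v,a):=\Delta v+p\,\frac{\nabla(b\cdot\phi)\cdot\nabla v}{1+b\cdot\phi}+|\phi'|^2f(a^2v)=0 .
\end{equation}
At $(v_0,0)$ we have $\phi(z)=z$, $b=0$ and $\Phi=0$.

\begin{prop}\label{prop:ift}
There is a $C^1$ curve $a\mapsto v_a\in X$, defined for small $|a|$ and passing through $v_0$ at $a=0$, such that $\Phi(v_a,a)=0$. Moreover,
\begin{equation}\label{eq:b}
b(v_a)=-\frac4p\,\overline{G'(0)}\,a+o(a).
\end{equation}
If $G(iz)=G(z)$, then $b(v_a)=0$ and $\phi_{v_a,a}(iz)=i\phi_{v_a,a}(z)$.
\end{prop}

\begin{proof}
\noindent{\bf Step 1: $\Phi$ is a $C^1$ map into $L^4(\D)$.}
Integrating the bound in \eqref{eq:G} gives $|G(z)|\le C\log\frac2{1-|z|}$. Hence $e^{\varepsilon|G|}\in L^8(\D)$ for some $\varepsilon>0$. Since $|G|^k/k!\le\varepsilon^{-k}e^{\varepsilon|G|}$, the power series
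$$
e^{-aG}=\sum_{k\ge0}\frac{(-G)^k}{k!}\,a^k
$$
converges in $L^8(\D)$ for $|a|<\varepsilon$.

The map $v\mapsto\exp\mathcal S[\log(-\partial_\nu v)]\in H^\infty$ is smooth near $v_0$, by (F1), (F2), and the fact that $C^{1/2}(\T)$ and $H^\infty$ are Banach algebras. So $(v,a)\mapsto\phi'\in L^8(\D)$ is smooth. By Morrey's inequality, so is $(v,a)\mapsto\phi\in C(\overline\D)$. Finally, $b$ is a bounded linear function of $v$, and $(v,a)\mapsto f(a^2v)\in C(\overline\D)$ is $C^1$. The claim follows from H\"older's inequality.

\medskip
\noindent{\bf Step 2: The linearization is invertible.}
At $(v_0,0)$ we have $b=0$ and $\nabla v_0=-z$, and the derivative of $f(a^2v)$ vanishes. Therefore $\partial_a\Phi(v_0,0)=-4\re G$, and $L:=D_v\Phi(v_0,0)$ is given by
$$
L\eta=\Delta\eta-4P[\partial_\nu\eta]-p\,b(\eta)\cdot z .
$$
The last two terms are bounded linear functions of $\partial_\nu\eta\in C(\T)$, and $\partial_\nu:X\to C(\T)$ is compact. By (F1) and the Fredholm alternative, $L:X\to L^4(\D)$ is an isomorphism provided it is injective.

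For $k\ge0$ put $m_k:=\int_\T\zeta^k\partial_\nu\eta\,dt$, so that $m_1=b(\eta)$. Green's identity and integration in polar coordinates give
$$
\int_\D z^k\Delta\eta\,dA=m_k,\qquad
\int_\D z^kP[\partial_\nu\eta]\,dA=\frac{m_k}{2k+2},\qquad
\int_\D z^k(m_1\cdot z)\,dA=\frac\pi4m_1\delta_{k1}.
$$
Consequently
\begin{equation}\label{eq:moments}
\int_\D z^kL\eta\,dA=\frac{k-1}{k+1}\,m_k\quad(k\ne1),
\qquad
\int_\D z\,L\eta\,dA=-\frac{\pi p}4\,m_1 .
\end{equation}
If $L\eta=0$, then every $m_k$ vanishes. As $\partial_\nu\eta$ is real, it is zero. Then $\Delta\eta=L\eta=0$, and so $\eta=0$.

\medskip
\noindent{\bf Step 3: Conclusion.}
The implicit function theorem provides the curve $v_a$, and $v_a$ is the only zero of $\Phi(\cdot,a)$ in a fixed ball of $X$ centered at $v_0$. Its derivative $\dot v$ at $a=0$ satisfies $L\dot v=4\re G$. Since $\int_\D z\re G\,dA=\frac\pi4\overline{G'(0)}$, the second formula in \eqref{eq:moments} gives $b(\dot v)=-\frac4p\overline{G'(0)}$. This is \eqref{eq:b}.

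Suppose that $G(iz)=G(z)$. Replacing $v(z)$ by $v(iz)$ then replaces $\phi(z)$ by $-i\phi(iz)$ and $b$ by $-ib$, and so replaces $\Phi(v,a)(z)$ by $\Phi(v,a)(iz)$. By uniqueness, $v_a(iz)=v_a(z)$. It follows that $b=-ib$ and $\phi(z)=-i\phi(iz)$.
\end{proof}

\subsection{The image domain}

For small $a>0$, let $v=v_a$, let $\phi$ and $b$ be given by \eqref{eq:phi}, and set
$$
D:=a\phi(\D),\qquad U(a\phi(z)):=a^2v(z),\qquad W(\xi):=\Bigl(1+\frac{b\cdot\xi}a\Bigr)^p .
$$

\begin{lem}\label{lem:image}
For all sufficiently small $a>0$, these objects are well defined and have the following properties.
\begin{enumerate}[\rm(a)]
\item The map $\phi$ extends to a $K_a$-quasiconformal map of $\C$, with $K_a\to1$ as $a\to0$. The Jordan domain $D$ has rectifiable boundary, satisfies \eqref{eq:gauss}, and is not a Smirnov domain. On $\overline D$ we have $1+b\cdot\xi/a\ge1/2$.

\item $U\in C(\overline D)\cap C^1(D)\cap W^{1,2}(D)$, with $0<U<\rho$ in $D$ and $U=0$ on $\partial D$. For every $\psi\in C^1(\R^2)$,
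\begin{equation}\label{eq:weak}
-\int_DW\,\nabla U\cdot\nabla\psi\,dA=a\int_{\partial D}W\psi\,d\Hm^1-\int_DWf(U)\psi\,dA .
\end{equation}

\item There are arcs $\gamma_j\subset\partial D$ with $\diam\gamma_j\to0$ and $\Hm^1(\gamma_j)/\diam\gamma_j\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $a$ so small that $|\nabla(v-v_0)|\le1/4$, $|b|\le1/4$ and $a^2<\rho$. Then $0<v<1$ in $\D$, and $1/2\le-\partial_\nu v\le2$. Since $a\re G>0$, it follows that $|\phi'|\le2$ in $\D$. In particular $\phi$ is Lipschitz, $|\phi|\le2$, and $1+b\cdot\phi\ge1/2$.

\medskip
\noindent{\bf Proof of (a).}
Let $g:=\log(-\partial_\nu v)$. By the Schwarz--Pick lemma, (F2) and \eqref{eq:G},
\begin{equation}\label{eq:bloch}
\sup_\D\,(1-|z|^2)\Bigl|\frac{\phi''}{\phi'}\Bigr|\le\|\mathcal S[g]\|_\infty+Ca\longrightarrow0
\qquad\text{as }a\to0 .
\end{equation}
We may assume that the left side is at most $1/2$, and then (F3) gives the extension. Thus $D$ is a Jordan domain, and arclength on $\partial D$ pulls back to $a|\phi'|\,dt$. To get \eqref{eq:gauss}, with $N=\zeta\phi'/|\phi'|$, apply the divergence theorem on $a\phi(r\D)$ and let $r\to1$ by bounded convergence. By \eqref{eq:phi} and \eqref{eq:bernoulli},
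\begin{equation}\label{eq:defect}
\frac1{2\pi}\int_\T\log|\phi'|\,dt-\log|\phi'(0)|=a\re G(0)>0,
\end{equation}
so $D$ is not a Smirnov domain.

\medskip
\noindent{\bf Proof of (b).}
The regularity and the bounds are inherited from $v$, since the Dirichlet integral is conformally invariant. The function $\widetilde W:=(1+b\cdot\phi)^p=W\circ(a\phi)$ is Lipschitz, and \eqref{eq:Phi} says that
$$
\dv(\widetilde W\nabla v)=-\widetilde W|\phi'|^2f(a^2v).
$$
Multiply by the Lipschitz function $\widetilde\psi:=\psi\circ(a\phi)$ and integrate by parts in $\D$. Using \eqref{eq:bernoulli}, we get
$$
-\int_\D\widetilde W\,\nabla v\cdot\nabla\widetilde\psi\,dA
=\int_\T\widetilde W\widetilde\psi\,|\phi'|\,dt-\int_\D\widetilde Wf(a^2v)\widetilde\psi\,|\phi'|^2\,dA .
$$
After multiplication by $a^2$, the substitution $\xi=a\phi(z)$ turns this into \eqref{eq:weak}.

\medskip
\noindent{\bf Proof of (c).}
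Let $z=(1-\delta)e^{i\theta}\in\D$ and $|t-\theta|\le\delta$. Join $z$ to $(1-\delta)e^{it}$ by a circular arc, and continue radially to $e^{it}$. By \eqref{eq:bloch}, $|(\log\phi')'(w)|\le\frac1{2(1-|w|)}$. Hence $|\phi'|\le2|\phi'(z)|$ on the circular arc, and
$$
|\phi'(se^{it})|\le2|\phi'(z)|\Bigl(\frac\delta{1-s}\Bigr)^{1/2}\qquad(1-\delta\le s<1).
$$
Integration along the path gives $|\phi(e^{it})-\phi(z)|\le6\delta|\phi'(z)|$. So the arc $\gamma:=\{a\phi(e^{it}):|t-\theta|\le\delta\}$ has diameter at most $12a\delta|\phi'(z)|$. Its length is at least $a\delta$, because $|\phi'|\ge1/2$ a.e. on $\T$. Finally, $\inf_\D|\phi'|=0$ since $\re G$ is unbounded. Letting $z$ run through a sequence with $\phi'(z)\to0$ proves (c).
\end{proof}

We shall use the following standard fact twice. If $u\in C(\overline\Omega)\cap W^{1,2}(\Omega)$ is nonnegative and vanishes on $\partial\Omega$, where $\Omega$ is bounded and open, then its extension by zero lies in $W^{1,2}(\R^n)$. This follows by approximating $u$ with $(u-\varepsilon)^+$.

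\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Take $p=1$, and use Lemma~\ref{lem:G} to choose $G$ with $G(iz)=G(z)$. Let $\Omega_a:=D$, and let $u$ be the extension of $U$ by zero. By Proposition~\ref{prop:ift}, $\Omega_a$ is invariant under rotation by $\pi/2$ and $b=0$, so that $W\equiv1$.

Lemma~\ref{lem:image}(a) and (F4) give (iii), the failure of the Smirnov condition, and \eqref{eq:perimeter}. Thus \eqref{eq:weak} is the law \eqref{eq:law}, with $c=a$. For every $x\in\gamma_j$, the ball $B_{2\diam\gamma_j}(x)$ contains $\gamma_j$. Since $\gamma_j$ has positive length, Lemma~\ref{lem:image}(c) gives \eqref{eq:density}.

A similarity between two of these domains must fix their common center of symmetry, so it preserves the left side of \eqref{eq:defect}. Hence different values of $a$ give non-similar domains.
\end{proof}

\section{Solutions in higher dimensions}\label{sec:higher}

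\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Take $p=n-2$, and use Lemma~\ref{lem:G} to choose $G$ with $G'(0)\ne0$. By \eqref{eq:b}, we can fix $a>0$ so small that Lemma~\ref{lem:image} applies and $b\ne0$.

\medskip
\noindent{\bf Step 1: Rotation.}
Introduce Euclidean coordinates $(x,r)$ in the $\xi$-plane with
$$
r=\frac{a+b\cdot\xi}{|b|}.
$$
Then $\overline D\subset\{r>0\}$, and $W$ is a positive constant times $r^p$. Hence \eqref{eq:weak} holds with $r^p$ in place of $W$. Define
$$
\Omega:=\{(x,r\omega):(x,r)\in D,\ \omega\in\Sp^{n-2}\}\subset\R\times\R^{n-1},
\qquad u(x,r\omega):=U(x,r),
$$
and extend $u$ by zero. Then $u\ge0$ and $u\in W^{1,2}(\R^n)$.

The map $(x,r,\omega)\mapsto(x,r\omega)$ is a diffeomorphism on $\{r>0\}$, which gives the stated topological type. The domain $\Omega$ contains the points $(x,\pm r\omega)$ but not their midpoint, so it is not a ball. By the area formula, volume in $\Omega$ and $\Hm^{n-1}$ on $\partial\Omega$ are given respectively by
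\begin{equation}\label{eq:measures}
r^p\,dA\,d\omega\quad\text{on }D\times\Sp^{n-2},
\qquad
r^p\,d\Hm^1\,d\omega\quad\text{on }\partial D\times\Sp^{n-2}.
\end{equation}

\medskip
\noindent{\bf Step 2: The perimeter.}
Split a vector field $Y$ into its axial, radial and spherical components $Y_x$, $Y_r$, $Y_\omega$. Then
$$
r^p\dv Y=\partial_x(r^pY_x)+\partial_r(r^pY_r)+r^{p-1}\dv_{\Sp^{n-2}}Y_\omega ,
$$
and the last term integrates to zero over $\Sp^{n-2}$. Applying \eqref{eq:gauss} in $D$ for each $\omega$ and using \eqref{eq:measures}, we obtain \eqref{eq:gauss} in $\Omega$, with the unit field $(N_x,N_r\omega)$. By (F4), $\Omega$ has finite perimeter and satisfies \eqref{eq:perimeter}.

\medskip
\noindent{\bf Step 3: The Bernoulli law.}
Given $\Psi\in C_c^\infty(\R^n)$ and $\omega\in\Sp^{n-2}$, let $\psi(x,r):=\Psi(x,r\omega)$. Since $u$ does not depend on $\omega$, we have $\nabla u\cdot\nabla\Psi=\nabla U\cdot\nabla\psi$ at corresponding points. Integrating \eqref{eq:weak} over $\omega$ and using \eqref{eq:measures} gives
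$$
-\int_{\R^n}\nabla u\cdot\nabla\Psi=a\int_{\partial\Omega}\Psi\,d\Hm^{n-1}-\int_\Omega f(u)\Psi .
$$
In view of \eqref{eq:perimeter}, this is \eqref{eq:law} with $c=a$.

\medskip
\noindent{\bf Step 4: Unbounded density.}
Let $\gamma_j$ be the arcs from Lemma~\ref{lem:image}(c), and put $d_j:=\diam\gamma_j$. Let $E_j\subset\partial\Omega$ consist of the points $(x,r\omega)$ with $(x,r)\in\gamma_j$ and $\omega$ in a fixed spherical cap of radius $d_j$. On $\partial D$ the coordinate $r$ lies between two positive constants. So, with $C$ independent of $j$,
$$
\diam E_j<Cd_j,\qquad \Hm^{n-1}(E_j)\ge C^{-1}d_j^{\,n-2}\,\Hm^1(\gamma_j).
$$
For every point $y\in E_j$, the ball $B_{Cd_j}(y)$ contains $E_j$, and therefore
$$
\frac{\Hm^{n-1}(B_{Cd_j}(y)\cap\partial^*\Omega)}{(Cd_j)^{n-1}}\ge C^{-n}\,\frac{\Hm^1(\gamma_j)}{d_j}.
$$
The right side tends to infinity, $d_j\to0$, and each $E_j$ has positive measure. This proves \eqref{eq:density}.
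\end{proof}

\end{document}
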